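\documentclass[prb,aps,12pt,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Generation of Binary Sequences with a Step-Wise Spectrum
of Maximal Height}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the largest amplitude $\lambda$ for which
$\lambda\sin(ar)/ar$ is the pair correlator of a binary sequence,
for all $a$ in an interval around $\pi/2$ and in an interval
starting at $\pi/3$. It equals $a/[\sin a\,(2-\cos a)]$, which is
$\pi/4$ at $a=\pi/2$. Every admissible amplitude, including the
largest, is reproduced exactly by a mixing sequence generated from
white noise. More generally, near the extremal spectrum with
$a=\pi/2$, a single linear inequality decides whether a spectrum
bounded away from zero can be generated.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of real numbers can be given any power spectrum by
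passing white noise through a linear filter.\cite{Rice} Spectra with
a jump are of special interest for one-dimensional disordered
systems. For weak disorder the inverse localization length is
proportional to the spectrum of the potential, so a jump separates
energies with very different transport properties.\cite{IzKr99}

If the structure is assembled from two kinds of elements, its
spectrum can no longer be chosen at will. The admissible correlators
are described by an infinite family of linear
inequalities,\cite{McMillan} which is difficult to check. An
explicit obstruction was found by Borichev, Sodin and
Weiss:\cite{BSW} a stationary sequence with finitely many values and
a gap in its spectrum is periodic. A step in the spectrum of a
binary noise must therefore rest on a pedestal,
\begin{equation}\label{step}
K(r)=\lambda\,\frac{\sin ar}{ar}\quad(r\neq0),\qquad
\mathcal K(k)=1-\lambda+\frac{\pi\lambda}{a}\,\Theta(a-|k|)
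\quad(|k|\le\pi).
\end{equation}
Here $0<a<\pi$, $0\le\lambda<1$, and $\Theta$ is the Heaviside
function. The question is how large $\lambda$ can be.

The method of filtering probabilities of Izrailev, Krokhin, Makarov
and Usatenko\cite{IKMU} requires an absolutely summable filter. Its
spectra are continuous, so it does not give Eq.~(\ref{step}) for any
$\lambda>0$. The iterative version\cite{Iter} reaches much stronger
correlations, but there $1/\mathcal K$ is continuous and a step is
again excluded. Rounding a cosine wave of random frequency gives
$\lambda\le1/2$, see Ref.~[\onlinecite{Emery}]. The closest earlier
work is that of Apostolov {\it et al.},\cite{Signum} who found which
amplitudes are obtained from the sign of a Gaussian sequence. They
also derived necessary conditions, one of which reads
\begin{equation}\label{bound}
\lambda\le\lambda_1(a)=\frac{a}{\sin a\,(2-\cos a)} .
\end{equation}
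At $a=\pi/2$ their method stops at $2/\pi\approx0.637$, while
$\lambda_1=\pi/4\approx0.785$. They posed the existence of binary
sequences in the region between their two bounds as an open problem.

In this paper we solve that problem on two intervals of $a$. We
prove that for some $\delta>0$ the condition (\ref{bound}) is
{\it necessary and sufficient} whenever
\begin{equation}\label{range}
|a-\pi/2|<\delta\qquad\mbox{or}\qquad \pi/3\le a<\pi/3+\delta .
\end{equation}
The sequences are generated from white noise by joining independent
random words, and they have the prescribed correlator at all
distances. The result follows from a theorem that describes all
admissible spectra near certain extremal ones. At $a=\pi/2$ and
$a=\pi/3$ the generator is explicit for every $\lambda<\lambda_1$.
The remaining cases use a compactness argument, which gives no
numerical value for $\delta$.

\section{Square-Wave Method}

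We consider stationary sequences $s(n)=\pm1$ with zero mean and
correlator $K(r)=\overline{s(n)s(n+r)}$, where the bar is the
ensemble average. Replacing the symbols by 0 and 1 does not change
the normalized correlator. All functions of $k$ are even and
$2\pi$-periodic, and we write
\begin{equation}
\langle f\rangle=\frac1\pi\int_0^\pi f(k)\,dk,\qquad
\|f\|_1=\langle|f|\rangle,\qquad
K(r)=\langle\mathcal K(k)\cos kr\rangle .
\end{equation}
A spectrum is an integrable function $\mathcal K\ge0$ with
$\langle\mathcal K\rangle=1$.

A {\it run} is a maximal string of equal symbols. Let $\mathcal R_d$
be the set of correlators of sequences whose runs all have length at
least $d$. We say that a spectrum belongs to $\mathcal R_d$ if its
correlator does. The second difference
\begin{equation}\label{D}
D(j)=K(j-1)-2K(j)+K(j+1)
=-\overline{[s(1)-s(0)][s(j+1)-s(j)]}
\end{equation}
receives contributions only from two changes of sign at distance
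$j$. In particular, $D(1)$ is four times the probability that a
symbol differs from both neighbors. Hence every binary sequence
obeys the known triangle inequality\cite{Signum,Emery}
\begin{equation}\label{tri}
D(1)=1-2K(1)+K(2)\ge0,
\end{equation}
with equality only if there are no runs of length one. In the same
way,
\begin{equation}\label{face}
D(1)=\dots=D(d-1)=0,\qquad D(d)\ge0\qquad\mbox{on }\mathcal R_d .
\end{equation}
For the correlator (\ref{step}), the inequality (\ref{tri}) is
Eq.~(\ref{bound}). A nonzero mean does not relax these conditions,
since the last member of Eq.~(\ref{D}) then equals
$(1-\overline s^{\,2})D(j)$.

Our basic element is the square wave
\begin{equation}\label{sq}
s(n)=\mathrm{sgn}\sin(kn+\phi)
\end{equation}
with the phase $\phi$ uniform on $[0,2\pi)$. Its correlator is
$T(kr)$, where $T$ is the $2\pi$-periodic triangular wave,
\begin{equation}\label{T}
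T(x)=1-\frac{2|x|}{\pi}\quad(|x|\le\pi),\qquad
T(x)=\frac{8}{\pi^2}\sum_m\frac{\cos mx}{m^2}.
\end{equation}
Here and below, sums over $m$ run through the {\it positive odd}
integers. If $0\le k\le\pi/d$, every half-period contains at least
$d$ sites, so $T(kr)$ belongs to $\mathcal R_d$.

Now draw $k$ from $[0,\pi]$ with probability $\mathcal W(k)\,dk/\pi$.
We call $\mathcal W$ the {\it frequency density}. The correlator
becomes $\langle\mathcal W(k)T(kr)\rangle$, and the spectrum is
\begin{equation}\label{A}
\mathcal K=\hat A\mathcal W,\qquad
\hat A=\frac{8}{\pi^2}\sum_m\frac{\hat U_m}{m^2},\qquad
\hat U_mf(k)=\frac1m\sum_{l=0}^{m-1}f\Big(\frac{k+2\pi l}{m}\Big).
\end{equation}
We have used $\langle g\,\hat U_mf\rangle=\langle g(mk)f(k)\rangle$,
which also gives the adjoint operator,
\begin{equation}\label{adj}
\hat A^\dagger g(k)=\frac{8}{\pi^2}\sum_m\frac{g(mk)}{m^2}.
\end{equation}
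Both $\hat A$ and $\hat A^\dagger$ preserve positivity, constants
and the average $\langle\cdot\rangle$. Mixtures of this kind are a
known source of admissible correlators.\cite{Emery}

We need the inverse problem. The operators $\hat U_m$ increase
neither $\|f\|_1$ nor $\sup|f|$, and
$\hat U_m\hat U_{m'}=\hat U_{mm'}$. Therefore Eq.~(\ref{A}) is
inverted with the M\"obius function $\mu(m)$,
\begin{equation}\label{inv}
\mathcal W=\hat A^{-1}\mathcal K
=\frac{\pi^2}{8}\sum_m\frac{\mu(m)}{m^2}\,\hat U_m\mathcal K .
\end{equation}
Inversions of this type were used by Krivine\cite{Krivine} for the
two-dimensional Grothendieck constant, and in square-wave
analysis.\cite{WeiChen} A prescribed spectrum is thus admissible
whenever the function (\ref{inv}) is nonnegative. Since
$\sum_m\mu^2(m)/m^2=12/\pi^2$, we also have
\begin{equation}\label{norm}
\sup|\hat A^{-1}f|\le\tfrac32\sup|f| .
\end{equation}

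Two choices of $\mathcal W$ are special. If $k$ is uniform on
$[0,a]$, then $K(r)=S(ar)/ar$ with $S(x)=\int_0^xT(y)\,dy$. On
$[0,\pi]$ one has $S(x)=x(1-x/\pi)$, and $S(x+\pi)=-S(x)$. It
follows that $S(x)=(\pi/4)\sin x$ at all multiples of $\pi/2$, and
$S(x)=(4\pi/9\sqrt3)\sin x$ at all multiples of $\pi/3$. So for
these two values of $a$ the mixture has exactly the correlator
(\ref{step}), with the amplitudes
\begin{equation}\label{special}
\lambda_1(\pi/2)=\frac\pi4,\qquad
\lambda_1(\pi/3)=\frac{4\pi}{9\sqrt3}\approx0.806 .
\end{equation}

This is not yet a generator of noise. Each realization contains only
one frequency, and the correlator appears only after averaging over
the ensemble.

\section{Random Words}

For a finite word $w=(w_1,\dots,w_\ell)$ with letters $\pm1$, let
$I_w(k)=|\sum_nw_ne^{ikn}|^2$. Its average $\langle I_w\rangle$ is
the length $\ell_w$. We call a spectrum {\it generable} if, almost
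everywhere,
\begin{equation}\label{dict}
\mathcal K=\sum_wp_wI_w,\qquad p_w\ge0,
\end{equation}
and the lengths of the words with $p_w>0$ have greatest common
divisor 1.

Such a spectrum is obtained from white noise as follows. Draw words
independently with probabilities proportional to $p_w$, multiply
each by an independent fair sign, and write them one after another.
Since $\sum_wp_w\ell_w=1$, the sequence is stationary if the word
covering the origin is drawn with probability $p_w\ell_w$ and the
origin is uniform inside it. Sites in different words are
uncorrelated, so $K(r)=\sum_wp_w\sum_nw_nw_{n+r}$, and this is the
correlator of Eq.~(\ref{dict}). The current word, its sign and the
position in it form an irreducible aperiodic Markov chain with a
stationary distribution. Hence the sequence is mixing, and almost
every realization has the correlator $K(r)$ as its average along
the chain.

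Three observations will be used to construct the expansion
(\ref{dict}).

(i) Let a sequence with runs of length at least $d$ have a
continuous spectrum $G$. Take $N$ consecutive symbols and append
$d-1$ copies of each end symbol at its end. This gives a random word
of length $\ell=N+2d-2$ whose runs have length at least $d$. Then
\begin{equation}\label{cut}
J=\overline{I_w}/\ell\ \to\ G\qquad\mbox{uniformly as }N\to\infty .
\end{equation}
Indeed, without the appended symbols $\overline{I_w}/N$ is the
Fej\'er mean of $G$. The appended symbols change $\sqrt{I_w}$ by at
most $2d-2$, and hence change $\overline{I_w}$ by $O(\sqrt N)$.

(ii) Suppose that every member of a family $\Omega$ of spectra can
be written as
\begin{equation}\label{half}
\mathcal K=\tfrac12J+\tfrac12\mathcal K',\qquad\mathcal K'\in\Omega,
\end{equation}
where $J=\overline{I_w}/\ell$ for a random word whose length $\ell$
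may be any sufficiently large integer. Then every member is
generable. Iteration gives $\mathcal K=\sum_{j\ge1}2^{-j}J_j$,
because the remainder after $n$ steps has norm $2^{-n}$, and the
first two lengths can be chosen coprime.

(iii) An integrable lower semicontinuous function $f$ is approached
in the norm $\|\cdot\|_1$ by continuous functions $g$ with
$\min f\le g\le f$. One can take
$g(k)=\inf_{k'}[f(k')+L|k-k'|]$ with $L\to\infty$. A function with
one-sided limits everywhere becomes lower semicontinuous when it is
assigned the smaller limit at each point. We adopt this convention,
which changes only countably many values.

Let now $\Omega$ consist of the spectra $\hat A\mathcal W$ with
$\mathcal W$ lower semicontinuous and $\min\mathcal W>0$.
Approximate $\mathcal W$ by $g$ as in (iii), and put
$V=g+1-\langle g\rangle$. This is a continuous frequency density, so
$\hat AV$ is continuous. Let $J$ be given by (i) for pieces of
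length $\ell$ of the square waves with density $V$, with no appended
symbols. By Eq.~(\ref{norm}), the function
$\mathcal W'=2\mathcal W-\hat A^{-1}J$ satisfies
\begin{equation}\label{Wprime}
\mathcal W'\ge\min\mathcal W-(1-\langle g\rangle)
-\tfrac32\sup|J-\hat AV| .
\end{equation}
The right-hand side is positive if $g$ is close to $\mathcal W$ and
$\ell$ is large. Also, $\mathcal W'$ is lower semicontinuous and has
average 1. Thus Eq.~(\ref{half}) holds with
$\mathcal K'=\hat A\mathcal W'$.

If $\mathcal K$ is bounded and piecewise continuous, the series
(\ref{inv}) converges uniformly, so $\mathcal W$ has one-sided
limits everywhere. We arrive at the following criterion.

{\bf Theorem 1.} {\it A bounded piecewise continuous spectrum is
generable, with pieces of square waves as words, if the function
(\ref{inv}) is bounded below by a positive constant. In particular,
this holds if $\sup|\mathcal K-1|<2/3$.}

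The last statement follows from Eq.~(\ref{norm}). By
Eq.~(\ref{bound}) at $a=\pi/2$, the number $2/3$ cannot be replaced
by anything larger than $\pi/4$.

\section{Spectra Near the Boundary}

The densities behind Eq.~(\ref{special}) vanish on an interval, so
Theorem 1 does not cover the largest amplitudes. Moreover, a shift
of the edge $a$ separates its harmonics $3a,5a,\dots$, and they
produce additional jumps. Other words are needed to remove these
jumps. The next theorem shows that such words exist.

{\bf Theorem 2.} {\it Let $d\ge2$ and
$\mathcal K_0=\hat A\mathcal W_0$, where the frequency density
$\mathcal W_0$ vanishes on $(\pi/d,\pi]$ and is bounded below by a
positive constant on $(0,\pi/d)$. For every $c>0$ there is $\eta>0$
such that a lower semicontinuous spectrum with
\begin{equation}\label{nbhd}
\mathcal K\ge c,\qquad\|\mathcal K-\mathcal K_0\|_1<\eta
\end{equation}
is generable whenever $D(1),\dots,D(d-1)\ge0$.}

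For $d=2$ the last condition is the necessary inequality
(\ref{tri}). It is therefore the {\it only} constraint imposed by
the binary alphabet in the region (\ref{nbhd}). The lower bound $c$
cannot be dropped, since narrow gaps are forbidden.\cite{BSW}

Let $\mathcal H_d$ be the set of spectra with
$D(1)=\dots=D(d-1)=0$. The main part of the proof is an existence
statement.

{\bf Lemma.} {\it For every $c>0$ there is $\eta>0$ such that all
spectra in $\mathcal H_d$ satisfying Eq.~(\ref{nbhd}) belong to
$\mathcal R_d$.}

Assume the contrary. Then there are spectra $\mathcal K_\nu\ge c$ in
$\mathcal H_d$, none of them in $\mathcal R_d$, with
$\delta_\nu=\|\mathcal K_\nu-\mathcal K_0\|_1\to0$. The set
$\mathcal R_d$ is convex. It is also compact under pointwise
convergence, because the laws of the sequences form a weakly compact
set. By the separation theorem there are real even trigonometric
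polynomials $Q_\nu(k)=\sum_rq_\nu(r)e^{ikr}$ such that
\begin{equation}\label{sep}
\sum_rq_\nu(r)K(r)\ge0\quad\mbox{for all }K\in\mathcal R_d,\qquad
\langle Q_\nu\mathcal K_\nu\rangle<0 .
\end{equation}
The separating constant has been absorbed into $q_\nu(0)$, using
$K(0)=1$. The linear forms $D(1),\dots,D(d-1)$ vanish on
$\mathcal R_d$ and on $\mathcal K_\nu$. Adding multiples of them, we
may assume
\begin{equation}\label{gauge}
q_\nu(2)=\dots=q_\nu(d)=0 .
\end{equation}
We now test Eq.~(\ref{sep}) on three kinds of sequences and reach a
contradiction in four steps.

{\it Step 1: a lower bound for $Q_\nu$.} Fix any $k$. Divide the
chain, in a stationary way, into blocks whose lengths are
independent and equal to $d$ or $d+1$ with equal probabilities. Take
an independent uniform phase $\phi$. Fill each block $b$ with a
single repeated symbol, drawn independently with the mean value
$(d+1)^{-1}\sum_{n\in b}\cos(kn+\phi)$. All runs have length at
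least $d$.

Given the blocks and the phase, the mean of $s(n)$ is
$\mathrm{Re}[e^{i(kn+\phi)}Z_n]$, where
$Z_n=(d+1)^{-1}\sum_{n'}e^{ik(n'-n)}$ and $n'$ runs over the block
containing $n$. Sites at distance $|r|>d$ lie in different blocks,
so for them
$K(r)=\frac12\mathrm{Re}[e^{ikr}\,\overline{Z_rZ_0^*}]$. Here
$|Z_n|\le1$, and $Z_n$ is a function of the length of the current
block and the position in it. This pair is a finite irreducible
aperiodic Markov chain that does not depend on $k$. Therefore
\begin{equation}\label{line}
\big|K(r)-\tfrac12|\overline{Z_0}|^2\cos kr\big|\le C\rho^{|r|}
\qquad\mbox{for all }r,
\end{equation}
where $C$ and $\rho\in(0,1)$ depend only on $d$.

Let $\Phi_j(k)=|\sum_{n=1}^je^{ikn}|^2$. Each state of the chain has
probability $1/(2d+1)$, and $\sqrt{\Phi_d}+\sqrt{\Phi_{d+1}}\ge1$.
Hence
\begin{equation}
\overline{Z_0}=\frac{\Phi_d(k)+\Phi_{d+1}(k)}{(d+1)(2d+1)}
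\ge\frac{1}{2(d+1)(2d+1)} .
\end{equation}
Normalize the polynomials by
\begin{equation}\label{normal}
\sum_r\rho^{|r|}|q_\nu(r)|=1 .
\end{equation}
Equations (\ref{sep}) and (\ref{line}) then give $Q_\nu(k)\ge-B$ for
all $k$, with a constant $B>0$ depending only on $d$. Thus
\begin{equation}\label{P}
P_\nu=Q_\nu+B\ge0,\qquad\langle P_\nu\rangle\le B+1 .
\end{equation}

{\it Step 2: passage to the limit.} Testing on square waves gives
\begin{equation}\label{sqtest}
\hat A^\dagger Q_\nu(k)=\sum_rq_\nu(r)T(kr)\ge0
\qquad\mbox{for }0\le k\le\pi/d .
\end{equation}
Put $M_\nu=\delta_\nu^{-1/2}$, and split $P_\nu$ into
$P'_\nu=\min(P_\nu,M_\nu)$ and $P''_\nu=P_\nu-P'_\nu$. From
$\langle P_\nu\mathcal K_\nu\rangle<B$ and $\mathcal K_\nu\ge c$ we
obtain
\begin{equation}\label{split}
\langle\mathcal W_0(\hat A^\dagger P'_\nu-B)\rangle
+c\langle P''_\nu\rangle\le M_\nu\delta_\nu\to0 .
\end{equation}
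By Eq.~(\ref{P}), $P''_\nu$ has bounded norm and is supported on a
set of measure $O(1/M_\nu)$. It follows that
$\hat A^\dagger P''_\nu\to0$ in measure. Indeed, the terms with
$m\le L$ in Eq.~(\ref{adj}) are supported on a set of measure
$O(L/M_\nu)$, and the other terms have total norm $O(1/L)$.

On $[0,\pi/d]$, Eq.~(\ref{sqtest}) shows that the negative part of
$\hat A^\dagger P'_\nu-B$ is at most
$\min(B,\hat A^\dagger P''_\nu)$. Its integral against
$\mathcal W_0$ tends to zero by dominated convergence. Equation
(\ref{split}) now implies that both $\langle P''_\nu\rangle$ and
$\langle\mathcal W_0|\hat A^\dagger P'_\nu-B|\rangle$ tend to zero.
Using the lower bound on $\mathcal W_0$, we find
\begin{equation}\label{tozero}
\int_0^{\pi/d}|\hat A^\dagger Q_\nu|\,dk\to0 .
\end{equation}

Fix an odd $m\ge d$. All terms in $\hat A^\dagger P_\nu$ are
nonnegative, so
\begin{equation}
0\le P_\nu(mk)\le\frac{\pi^2m^2}{8}\,[B+\hat A^\dagger Q_\nu(k)] .
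\end{equation}
When $k$ runs over $[0,\pi/m]$, the argument $mk$ covers $[0,\pi]$.
By Eq.~(\ref{tozero}), $Q_\nu$ is therefore the sum of a uniformly
bounded function and a function whose norm tends to zero. Along a
subsequence, there is a {\it bounded} function $Q$ such that
$\langle Q_\nu f\rangle\to\langle Qf\rangle$ for every bounded $f$.

Let $q(r)$ be the Fourier coefficients of $Q$. Since
$|q_\nu(r)|\le2B+1$, both Eq.~(\ref{gauge}) and Eq.~(\ref{normal})
pass to the limit. In particular, $Q\neq0$. From Eqs.~(\ref{sep})
and (\ref{tozero}),
\begin{align}
\langle Q\mathcal K\rangle&\ge0
&&\mbox{for every bounded spectrum in }\mathcal R_d,\label{Qpos}\\
\hat A^\dagger Q&=0
&&\mbox{almost everywhere on }(0,\pi/d).\label{Qzero}
\end{align}

{\it Step 3: the coefficients $q(j)$ with $j>d$ are nonnegative.}
Fix $j>d$ and a small $t>0$. Draw $k$ uniformly from the interval
$[(\pi+t/2)/j,\,(\pi+t)/j]$, and denote this frequency density by
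$\psi$. In the wave (\ref{sq}), replace by an independent fair sign
every symbol whose phase $kn+\phi$ lies within $t/2$ of a multiple
of $\pi$. For small $t$ we have $dk\le\pi-t$ and $t<k$. Each
half-period then keeps at least $d$ symbols. At most one symbol is
replaced at each change of sign, and it joins one of the two
adjacent runs. So the correlator belongs to $\mathcal R_d$.

Given $k$ and $\phi$, the symbols are independent. Their mean is the
half-sum of two square waves with the phases $\phi\pm t/2$. Hence
$K(r)=\langle\psi(k)[T(kr)+\Gamma(kr)]\rangle$ for $r\neq0$, where
\begin{equation}\label{Gamma}
\Gamma(x)=\frac{T(x+t)+T(x-t)-2T(x)}{4}
=\frac1\pi\sum_{l=-\infty}^{\infty}(-1)^{l+1}
\max(0,\,t-|x-\pi l|).
\end{equation}
By Eq.~(\ref{T}), the spectrum is the bounded function
$\hat A\psi+E_t$, with
\begin{equation}\label{E}
E_t=\frac t\pi-\frac{8}{\pi^2}\sum_m
\frac{\sin^2(mt/2)}{m^2}\,\hat U_m\psi,\qquad\langle E_t\rangle=0 .
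\end{equation}
Equation (\ref{Qzero}) gives $\langle Q\hat A\psi\rangle=0$, so
$\langle QE_t\rangle\ge0$ by Eq.~(\ref{Qpos}).

Consider the Fourier coefficient $\langle\psi(k)\Gamma(kr)\rangle$
of $E_t$ at a fixed $r>0$, as $t\to0$. If $j$ does not divide $r$,
then $kr$ stays away from the multiples of $\pi$, and the
coefficient is eventually zero. If $r=lj$, then $kr-\pi l$ is
uniform on $[lt/2,lt]$. The coefficient is then zero for $l\ge2$ and
equals $t/4\pi$ for $l=1$.

We also need a uniform estimate. On the circle, $\psi$ equals
$2\pi j/t$ on two arcs of length $t/2j$. Counting the points of
Eq.~(\ref{A}) in these arcs gives $\hat U_m\psi\le1+4\pi j/mt$.
Together with $\langle\hat U_m\psi\rangle=1$, this yields
\begin{equation}
\langle E_t^2\rangle^{1/2}\le\frac t\pi+\sum_m\min(t^2,m^{-2})
\Big(1+\frac{4\pi j}{mt}\Big)^{1/2}=O(t),
\end{equation}
as is seen by splitting the sum at $m=1/t$. Thus $E_t/t$ is bounded
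in $L^2$ and its coefficients converge. It therefore converges
weakly, and the limit is $(2\pi)^{-1}\cos jk$. This proves
$q(j)\ge0$.

{\it Step 4: the function $Q$ vanishes.} The Fej\'er means of $Q$ at
$k=0$ are bounded, and all but finitely many $q(r)$ are nonnegative.
Hence $\sum_r|q(r)|<\infty$. By Eq.~(\ref{Qzero}) and continuity,
\begin{equation}\label{fzero}
\sum_rq(r)T(kr)=0\qquad\mbox{for }0\le k\le\pi/d .
\end{equation}
Choose $\tau$ between $\pi/(d+1)$ and $\pi/d$ with $\tau/\pi$
irrational, and define
\begin{equation}
\Lambda[f]=\frac{f(0)+f(\tau)}{2}
-\frac{\pi}{2\tau}\int_0^\tau f(k)\sin\frac{\pi k}{\tau}\,dk .
\end{equation}
This functional annihilates functions that are linear on $[0,\tau]$.
Direct integration gives
\begin{equation}\label{logan}
\Lambda[\cos nk]
=n^2\tau^2\,\frac{\cos^2(n\tau/2)}{n^2\tau^2-\pi^2}>0
\qquad\mbox{for integers }n>d .
\end{equation}
The fraction here is the extremal function of Logan,\cite{Logan}
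from which this choice of $\Lambda$ is taken.

By Eq.~(\ref{T}), $\Lambda[T(kr)]>0$ for $|r|>d$. Apply $\Lambda$ to
Eq.~(\ref{fzero}). The terms with $|r|\le1$ are linear and drop out,
and those with $2\le|r|\le d$ are absent by Eq.~(\ref{gauge}). The
remaining terms are nonnegative, so $q(r)=0$ for $|r|>d$. Equation
(\ref{fzero}) reduces to $q(0)+2q(1)T(k)=0$, which forces
$q(0)=q(1)=0$. This contradicts $Q\neq0$ and proves the Lemma.

To deduce Theorem 2, let $\eta_0$ be given by the Lemma for the
lower bound $c/2$. Let $\Omega$ be the family of lower
semicontinuous spectra in $\mathcal H_d$ with $\min\mathcal K>c/2$
and $\|\mathcal K-\mathcal K_0\|_1<\eta_0$. For
$\mathcal K\in\Omega$ take a continuous $g\le\mathcal K$ as in
(iii). Add to it a cosine polynomial $h$ of degree at most $d$, such
that $G=g+h$ has the same Fourier coefficients as $\mathcal K$ for
$|r|\le d$. As $g$ approaches $\mathcal K$, the polynomial $h$ tends
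to zero uniformly. Hence $G\in\Omega$ for $g$ close to $\mathcal K$,
and $G$ belongs to $\mathcal R_d$ by the Lemma.

Construct $J$ from $G$ by (i). Joining the corresponding words gives
a sequence with runs of length at least $d$, so $J\in\mathcal H_d$.
The function
\begin{equation}
\mathcal K'=2\mathcal K-J=\mathcal K+(\mathcal K-g)-h-(J-G)
\end{equation}
is lower semicontinuous and satisfies the same linear conditions.
Here $\mathcal K-g$ is nonnegative and of small norm, while $h$ and
$J-G$ are uniformly small. Thus $\mathcal K'\in\Omega$, and by (ii)
all of $\Omega$ is generable.

Finally, let $\mathcal K$ be as in Theorem 2. Since
$\mathcal K_0\in\mathcal R_d$, we have $0\le D(j)\le4\eta$ for
$j<d$. The function $\Phi_j$ is $I_w$ for the constant word of
length $j$. Its Fourier coefficients $\max(0,j-|r|)$ have second
difference 1 at $r=j$ and 0 at all other $r\ge1$. Therefore
\begin{equation}
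\tilde{\mathcal K}=\frac{\mathcal K-\sum_{j=1}^{d-1}D(j)\Phi_j}
{1-\sum_{j=1}^{d-1}jD(j)}
\end{equation}
belongs to $\Omega$ if $\eta$ is small enough. Adding the constant
words to the expansion (\ref{dict}) of $\tilde{\mathcal K}$ gives
such an expansion for $\mathcal K$. Theorem 2 is proved.

\section{Step-Wise Spectrum}

We return to Eq.~(\ref{step}) and put $\lambda=\lambda_1(a)$. Then
\begin{equation}\label{D2}
D(1)=0,\qquad
D(2)=\frac{2\lambda}{3a}\,\sin a\,(1-\cos a)(1-2\cos a).
\end{equation}
The spectrum depends continuously on $a$ in the norm $\|\cdot\|_1$.
Near $a=\pi/2$ and $a=\pi/3$ it is bounded below by $c=0.1$.

By Eq.~(\ref{special}), the spectrum at $a=\pi/2$ is a function
$\mathcal K_0$ of Theorem 2 with $d=2$. So the spectra with all
nearby $a$ are generable. The spectrum at $a=\pi/3$ is a function
$\mathcal K_0$ with $d=3$. The additional condition $D(2)\ge0$ holds
for $a\ge\pi/3$ by Eq.~(\ref{D2}). Smaller amplitudes are convex
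combinations with white noise, and are obtained by adding the
one-letter word. Together with Eq.~(\ref{tri}), this gives the main
result.

{\bf Theorem 3.} {\it There is $\delta>0$ such that, for every $a$
in the intervals (\ref{range}), a binary sequence with the
correlator (\ref{step}) exists if and only if
$\lambda\le a/[\sin a\,(2-\cos a)]$. For all these amplitudes the
spectrum is generable.}

The second interval cannot be extended to the left. For $a<\pi/3$
the equality $D(1)=0$ excludes runs of length one, and then
$D(2)<0$ contradicts Eq.~(\ref{face}).

At $a=\pi/2$ and $a=\pi/3$, every $\lambda<\lambda_1$ is covered by
the explicit construction of Theorem 1. In these cases
$\mathcal W=1-u+(\pi u/a)\Theta(a-|k|)$ with $u=\lambda/\lambda_1$.

Theorem 1 also gives an estimate for arbitrary $a$. Write
$\mathcal K=1+\lambda\sigma$, where
$\sigma=(\pi/a)\Theta(a-|k|)-1\ge-1$. The number of points of
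Eq.~(\ref{A}) in the arc $[-a,a]$ differs from $ma/\pi$ by at most
one, so $|\hat U_m\sigma|\le\pi/ma$. Since
$\sum_{m\ge3}m^{-3}<0.052$, Eq.~(\ref{inv}) shows that the spectrum
is generable for
\begin{equation}
\lambda\le\frac{8}{\pi^2(1+0.052\,\pi/a)} .
\end{equation}
This includes all $\lambda\le0.70$ for every $a\ge\pi/3$.

To leading order in the disorder, the ratio of the localization
lengths on the two sides of the edge equals the ratio of the two
levels of the spectrum.\cite{IzKr99} For $a=\pi/2$ its largest
possible value in a binary chain with the correlator (\ref{step}) is
$(4+\pi)/(4-\pi)\approx8.3$. The signum method gives at most
$(\pi+2)/(\pi-2)\approx4.5$. For $a=\pi/3$ the largest value is
about $13.5$.

\emph{In conclusion}, binary noise with a discontinuous spectrum can
be generated from white noise, and on the intervals (\ref{range})
the height of the step can reach the exact limit set by the binary
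alphabet. Under the hypothesis of Theorem 1 the algorithm has three
stages. One first computes $\mathcal W$ from Eq.~(\ref{inv}).
Repeated use of Eq.~(\ref{Wprime}) then supplies the densities $V_j$
and the lengths $\ell_j$. For each new word, one draws $j$ with
probability proportional to $2^{-j}/\ell_j$, a frequency from $V_j$
and a uniform phase, and writes $\ell_j$ symbols of the wave
(\ref{sq}). Keeping only $j\le n$ changes each $K(r)$ by at most
$2^{1-n}$. For the spectra covered only by Theorem 2, we have proved
that the words exist but have not listed them. Whether
Eq.~(\ref{bound}) is exact on the whole interval
$\pi/3\le a\le\pi/2$ remains open.

\begin{thebibliography}{99}

\bibitem{Rice} S.~O.~Rice, Bell Syst. Tech. J. {\bf 23}, 282 (1944).

\bibitem{IzKr99} F.~M.~Izrailev and A.~A.~Krokhin, Phys. Rev. Lett.
{\bf 82}, 4062 (1999); F.~M.~Izrailev, A.~A.~Krokhin, and
N.~M.~Makarov, Phys. Rep. {\bf 512}, 125 (2012).

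\bibitem{McMillan} B.~McMillan, J. Soc. Ind. Appl. Math. {\bf 3},
119 (1955); L.~A.~Shepp, in {\it Proceedings of the Working
Conference on Stochastic Processes} (Santa Barbara, 1967);
E.~Masry, SIAM J. Appl. Math. {\bf 23}, 28 (1972).

\bibitem{BSW} A.~Borichev, M.~Sodin, and B.~Weiss, Oper. Theory Adv.
Appl. {\bf 261}, 141 (2018); arXiv:1701.03407.

\bibitem{IKMU} F.~M.~Izrailev, A.~A.~Krokhin, N.~M.~Makarov, and
O.~V.~Usatenko, Phys. Rev. E {\bf 76}, 027701 (2007);
arXiv:cond-mat/0702231.

\bibitem{Iter} O.~V.~Usatenko, S.~S.~Melnik, S.~S.~Apostolov,
N.~M.~Makarov, and A.~A.~Krokhin, {\it Iterative method for
generating correlated binary sequences}, arXiv:1406.2656.

\bibitem{Emery} X.~Emery, C.~Lantu\'ejoul, N.~Mery, and M.~Maleki,
{\it Towards a complete characterization of indicator variograms and
madograms}, arXiv:2601.19800, and references therein.

\bibitem{Signum} S.~S.~Apostolov, F.~M.~Izrailev, N.~M.~Makarov,
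Z.~A.~Mayzelis, S.~S.~Melnyk, and O.~V.~Usatenko, J. Phys. A: Math.
Theor. {\bf 41}, 175101 (2008); arXiv:0711.1915, Secs.~II and V\,B.
In their notation $a=k_c$ and $\lambda=1-h$.

\bibitem{Krivine} J.-L.~Krivine, Adv. Math. {\bf 31}, 16 (1979).

\bibitem{WeiChen} Y.~Wei and N.~Chen, J. Math. Phys. {\bf 39}, 4226
(1998).

\bibitem{Logan} B.~F.~Logan, SIAM J. Math. Anal. {\bf 14}, 249
(1983).

\end{thebibliography}
\end{document}
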